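\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\gep}{\varepsilon}

\begin{document}
\title{A short proof of the classification of countable primitive linear groups}
\author{Claude}
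\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gelander and Glasner which determines the countable
non-torsion linear groups that act faithfully and primitively on a set. The maximal subgroup is
obtained from one element $g$ and one explicit list of words $g^{m}sg^{m+1}$. The element $g$ comes
from a matrix of minimal rank, and it need not be proximal. The argument is the same in every
characteristic, for connected and disconnected Zariski closures, and with or without finite
generation.
\end{abstract}

\maketitle

\section{Introduction}

A group is a primitive permutation group exactly when it has a maximal subgroup that contains no
non-trivial normal subgroup. In an infinite group such subgroups can rarely be written down. Even
for $\SL_3(\Z)$, the known constructions start with a carefully placed free subgroup and enlarge it
by Zorn's lemma. In this paper we show that for linear groups the placement takes little work.

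\subsection{Terminology}
A group $\Gamma$ is \emph{primitive} if it has a maximal subgroup as above. It is
\emph{quasiprimitive} if it has a faithful action in which all non-trivial normal subgroups are
transitive. The first property implies the second. Following \cite{GG08}, we call $\Gamma$
\emph{banal} if it has two non-trivial normal subgroups, possibly equal, that commute elementwise.

\begin{definition}\label{def:lin}
The group $\Gamma$ satisfies the \emph{linear conditions} over an algebraically closed field $K$ if
it embeds in some $\GL_n(K)$ with Zariski closure $\G$ such that
\begin{enumerate}
\item[(i)] the identity component $\G^\circ$ is a direct product of center-free simple algebraic
groups, and
\item[(ii)] the conjugation action of $\Gamma$ on $\G^\circ$ is faithful, and is transitive on the
set of simple factors.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:types}
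Let $M\ne1$ be a group, and let $\Delta\le\Aut(M)$ leave no subgroup of $M$ invariant other than $1$
and $M$. (So $M$ is characteristically simple.) The group $\Delta\ltimes M$ is of \emph{affine type}
if $M$ is a vector space over a prime field. It is of \emph{diagonal type} if $M$ is non-abelian and
$\Inn(M)\le\Delta$. Its \emph{affine action} is the action on $M$ in which $M$ acts by left
translations and $\Delta$ by automorphisms.
\end{definition}

\subsection{Statement of the main result}
Our goal is a new proof of the following theorem, \cite[Theorem 1.9]{GG08}.

\begin{theorem}[Gelander--Glasner]\label{thm:main}
Let $\Gamma$ be a countable linear group with an element of infinite order. Then $\Gamma$ is
primitive if and only if it is quasiprimitive, and this happens if and only if one of the following
holds:
\begin{enumerate}
\item[(a)] $\Gamma$ satisfies the linear conditions over some algebraically closed field;
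\item[(b)] $\Gamma$ is of affine type;
\item[(c)] $\Gamma$ is of diagonal type.
\end{enumerate}
The three cases exclude each other. In cases {\rm(b)} and {\rm(c)} the group is banal, is not
finitely generated, and has only one faithful quasiprimitive action, up to isomorphism of permutation
groups.
\end{theorem}

Here an isomorphism of permutation groups may involve an automorphism of $\Gamma$.
Remark~\ref{rem:unique} shows that uniqueness has to be understood in this sense.

\subsection{The Margulis--So\u{\i}fer theorem and earlier proofs}
The difficulty in Theorem~\ref{thm:main} is to show that (a) implies primitivity. The model for this
is the theorem of Margulis and So\u{\i}fer \cite{MS81}, that a finitely generated linear group is
virtually solvable or has a maximal subgroup of infinite index. Building on Tits \cite{Tits}, they
find a free subgroup that maps onto all finite quotients.

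Gelander and Glasner find one that maps onto all proper quotients. They start from a theorem of
Breuillard and Gelander \cite[Theorem 4.3]{BG07}, which gives a strongly irreducible projective
representation with very proximal elements, and from the contraction estimates of \cite{BG03}. A
first induction puts a ping-pong player in each of countably many normal subgroups. A second puts
one in each coset of these subgroups. If $\Gamma$ is not finitely generated, they pass to more
general valued fields, and a third induction over double cosets ensures that a maximal overgroup
exists. The survey \cite{GGS} gives a later account along the same lines. I know of no other proof.

\subsection{Methods}
We keep the outline ``ping-pong, then Zorn's lemma'' from \cite{MS81,GG08}, and simplify it in two
places.

The first is that normal subgroups never enter the construction. We fix $g\in\Gamma$, list the
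elements $s_1,s_2,\dots$ in general position with respect to $g$, with repetitions, and take
\[
x_i=g^{m_i}s_i\,g^{m_i+1},
\]
where the numbers $2m_i+1$ are rapidly growing primes. Words of this shape already occur in
\cite{GG08}. The point here is that a subgroup which contains the $x_i$ and a non-trivial normal
subgroup must contain two coprime powers of $g$. So everything reduces to showing that
$g\notin\langle x_1,x_2,\dots\rangle$, and this one list replaces the three inductions.

The second is that $g$ need not be proximal. We use the irreducible representation of $\G^\circ$ whose
highest weight is the sum of the positive roots, and we let the attracting spaces of $g$ have the
least dimension available. Minimality alone gives the transversality we need, on all components of
$\G$ at once. This replaces the results of \cite{BG03,BG07}.

Several ingredients are borrowed. The choice of an absolute value is due to Tits \cite{Tits}. Limit
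matrices of minimal rank are a standard tool for random matrix products; see \cite{GoM,AMS} and the
``proximal dimension'' of \cite{BQ}. Invariant highest weights are used for disconnected groups in
\cite{MS81,BG07}. The symmetry we exploit has a counterpart on flag varieties \cite{BQ}, which was
recently used for ping-pong in \cite{Vig}. The easier parts of Theorem~\ref{thm:main} (Lemma
\ref{lem:banal} and the appendix) are condensed versions of the arguments in \cite{GG08}.

\subsection{How to read this paper}
Section~\ref{sec:axiom} proves a criterion for primitivity, and Section~\ref{sec:linear} verifies it
in case (a). The appendix treats banal groups and completes the proof of Theorem~\ref{thm:main}. No
result of \cite{MS81,BG03,BG07,GG08} is used. We rely only on the basic structure theory of algebraic
groups \cite{Hum}, on Malcev's theorem that finitely generated linear groups are residually finite
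\cite{Weh}, and on the textbook facts listed in \S\ref{sec:prelim}.

\section{A ping-pong criterion for primitivity}\label{sec:axiom}

\begin{theorem}\label{thm:criterion}
Let a countable group $\Gamma$ act on a set $X$. Let $1\ne g\in\Gamma$, and let $E\subset X$ be a
non-empty set with $gE=E$. Let $S=S^{-1}$ be a generating set of $\Gamma$ that meets every non-trivial
normal subgroup. Suppose that there are sets $E\subset O_s\subset X$, for $s\in S$, such that for all
$s,t\in S$:
\begin{enumerate}
\item $sO_s\cap E=\emptyset$;
\item $g^nsO_s\subset O_t$ for all but finitely many $n\in\Z$.
\end{enumerate}
Then $\Gamma$ is primitive.
\end{theorem}

\begin{proof}
List $S$ as $s_1,s_2,\dots$, with each element occurring infinitely often. By (2) we can choose
integers $0=m_0<m_1<m_2<\cdots$ such that, for every $i\ge1$, the number $p_i=2m_i+1$ is prime and
\begin{equation}\label{eq:gap}
g^nsO_s\subset O_t\quad\text{if } |n|\ge m_i-m_{i-1}\text{ and }
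s,t\in\{s_1^{\pm1},\dots,s_i^{\pm1}\}.
\end{equation}
Put $x_i=g^{m_i}s_ig^{m_i+1}$ and $\Delta=\langle x_1,x_2,\dots\rangle$.

\medskip\noindent{\bf Step 1} [$g\notin\Delta$].
Expand a non-empty reduced word in the $x_i$ as
\[
w=x_{i_1}^{e_1}\cdots x_{i_l}^{e_l}=g^{n_0}\,t_1g^{n_1}t_2\cdots g^{n_{l-1}}t_l\,g^{n_l},
\qquad e_j=\pm1,\quad t_j=s_{i_j}^{e_j}.
\]
Let $0<j<l$, and write $a=i_j$, $b=i_{j+1}$. If $e_j=e_{j+1}$ then $|n_j|=m_a+m_b+1$. Otherwise
$a\ne b$ and $|n_j|=|m_a-m_b|$. In both cases \eqref{eq:gap} applies with $i=\max(a,b)$, and gives
$g^{n_j}t_{j+1}O_{t_{j+1}}\subset O_{t_j}$. Starting from $E\subset O_{t_l}$ we get
\[
g^{-n_0}wg^{-n_l}E\subset t_1O_{t_1}\subset X\setminus E .
\]
Since $g$ preserves $E$, it follows that $w\notin\langle g\rangle$. As $g\neq1$, we conclude that
$g\notin\Delta$.

\medskip\noindent{\bf Step 2} [The maximal subgroup].
By Zorn's lemma there is a subgroup $H\ge\Delta$ that is maximal subject to $g\notin H$. A strictly
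larger subgroup contains $g$ and all the $x_i$, hence all of $S$. So $H$ is a maximal subgroup of
$\Gamma$.

Suppose that $H$ contains a normal subgroup $N\ne1$ of $\Gamma$. Choose $i\ne j$ with
$s_i=s_j\in N$. Then $g^{p_i}\in x_iN\subset H$, and likewise $g^{p_j}\in H$. Since $p_i$ and $p_j$
are coprime, $g\in H$, a contradiction.
\end{proof}

\section{Linear groups}\label{sec:linear}

\subsection{Necessary conditions}

\begin{lemma}\label{lem:banal}
Let $\Gamma$ be an infinite group that is linear over an algebraically closed field $K$. Then
$\Gamma$ satisfies the linear conditions over $K$ if and only if it is not banal. Under these
conditions, the Zariski closure of every non-trivial normal subgroup of $\Gamma$ contains $\G^\circ$.
\end{lemma}

\begin{proof}
Assume the linear conditions, and let $Q$ be the closure of a normal subgroup $N\ne1$. Then $Q$ is
normal in $\G$, so $Q^\circ$ is a $\Gamma$-invariant product of simple factors. Thus $Q^\circ$ is
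$\G^\circ$ or trivial. In the second case $Q$ is finite, so the connected group $\G^\circ$
centralizes it, contrary to (ii). Hence $Q\supset\G^\circ$. Since $\G^\circ$ is non-abelian, $\Gamma$
is not banal.

Conversely, assume that $\Gamma$ is not banal. In particular it has no non-trivial solvable normal
subgroup. Choose a faithful representation over $K$ for which $\dim\G$ is minimal. Every closed
normal subgroup $Q\lhd\G$ of positive dimension meets $\Gamma$ non-trivially, for otherwise $\Gamma$
would embed in $\G/Q$. So the radical of $\G^\circ$ is trivial. Also $\Gamma$ is transitive on the
simple factors, since two orbits would generate two commuting subgroups $Q$ of this kind. The center
of $\G^\circ$ meets $\Gamma$ trivially. Dividing $\G$ by this center (taken as a group scheme), we
make $\G^\circ$ adjoint, which gives (i). Finally, the centralizer of $\G^\circ$ in $\Gamma$ commutes
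with the infinite normal subgroup $\Gamma\cap\G^\circ$, so it is trivial.
\end{proof}

\subsection{Some preliminaries}\label{sec:prelim}
We use the following standard facts.
\begin{itemize}
\item The irreducible modules of a connected semisimple group over an algebraically closed field are
classified by their highest weights, which are the dominant characters of a maximal torus. The dual
of the module of highest weight $\chi$ has highest weight $-w_0\chi$, where $w_0$ is the longest
element of the Weyl group \cite[II.2]{Jan}.
\item (Burnside) Over an algebraically closed field, an irreducible subgroup of $\GL(V)$ spans
$\End(V)$.
\item (Kronecker) A non-zero algebraic integer whose complex conjugates all lie in the closed unit
disc is a root of unity.
\item The absolute value of a local field $k$ extends to its algebraic closure $\bar k$, and finite
extensions of $k$ are local fields. The roots in $\bar k$ of a monic polynomial of given degree,
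counted with multiplicity, depend continuously on its coefficients.
\end{itemize}

\begin{lemma}\label{lem:field}
Let $K$ be a countable algebraically closed field, and let $u\in\GL_d(K)$ have infinite order. Then
$K$ embeds in the algebraic closure of a local field in such a way that the positive powers of $u$
are unbounded.
\end{lemma}

\begin{proof}
The fields $\C$, $\overline{\Q_p}$ and $\overline{\F_p((t))}$ are algebraically closed and
uncountable, so an embedding of a subfield of $K$ into one of them extends to $K$.

Suppose that an eigenvalue $\lambda$ of $u$ is not a root of unity. It suffices to arrange that
$|\lambda|>1$. If $\lambda$ is transcendental over the prime field, send it to $\pi\in\C$ or to
$t^{-1}$, according to the characteristic. Otherwise $\lambda$ is an algebraic number. If it is not
an algebraic integer, some $p$-adic embedding works. If it is, some complex embedding works, by
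Kronecker's theorem.

If all eigenvalues are roots of unity, then a power of $u$ is unipotent of infinite order. So the
characteristic is zero, and any embedding into $\C$ works.
\end{proof}

Give $V=\bar k^d$ the maximum norm. For $h\in\GL(V)$, let $E^+$ be the sum of the generalized
eigenspaces whose eigenvalues have the largest absolute value, and let $F^+$ be the sum of the other
ones. Define $E^-$ and $F^-$ in the same way for $h^{-1}$. Thus $V=E^+\oplus F^+=E^-\oplus F^-$. The
Jordan form of $h$ shows that there are numbers $\eta_n\to0$ such that, for either sign and all
$n\geq1$,
\begin{equation}\label{eq:dom}
\frac{\|h^{\pm n}f\|}{\|h^{\pm n}e\|}\le\eta_n\frac{\|f\|}{\|e\|}
\qquad(0\ne e\in E^\pm,\ f\in F^\pm).
\end{equation}

\subsection{Sufficient conditions}
The rest of this section proves the following.

\begin{theorem}\label{thm:suff}
A countable linear group $\Gamma$ that has an element of infinite order and is not banal is
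primitive.
\end{theorem}

Being countable, $\Gamma$ is linear over a countable algebraically closed field $K$. By
Lemma~\ref{lem:banal} it satisfies the linear conditions over $K$. Put
$\Gamma^\circ=\Gamma\cap\G^\circ$; this group is dense in $\G^\circ$.

Let $\rho:\G^\circ\to\SL(V)$ be the irreducible representation whose highest weight is the sum of the
positive roots. This weight is non-zero, so $d=\dim V>1$. It is fixed by $-w_0$, so $V$ is self-dual.
It is also fixed by every automorphism of $\G^\circ$ that preserves the chosen torus and Borel
subgroup, and every automorphism is of this kind up to an inner one. So for each $\gamma\in\G$ there
is $T_\gamma\in\GL(V)$, unique up to a scalar by Schur's lemma, with
\[
T_\gamma\rho(x)T_\gamma^{-1}=\rho(\gamma x\gamma^{-1})\qquad(x\in\G^\circ).
\]
Choose representatives $\sigma_1=1,\sigma_2,\dots,\sigma_q\in\Gamma$ for $\G/\G^\circ$, take $T_1=1$,
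and set $\rho(\sigma_jx)=T_{\sigma_j}\rho(x)$ for $x\in\G^\circ$. Then $\rho:\G\to\GL(V)$ is a morphism
of varieties and is multiplicative up to scalars. In particular $\Gamma$ acts on $\PP(V)$.

By Burnside's theorem and density, some finite set $B\subset\rho(\Gamma^\circ)$ spans $\End(V)$. The
kernel of $\rho$ on $\Gamma^\circ$ is normal in $\Gamma$ and is not dense in $\G^\circ$, so it is
trivial by Lemma~\ref{lem:banal}. Hence some $u\in\rho(\Gamma^\circ)$ has infinite order. Fix a basis
of $V$, apply Lemma~\ref{lem:field} to $u$, and extend scalars from $K$ to the resulting field
$\bar k$. Zariski closures commute with this extension, so all of the above remains true.

\subsection{Choosing the element $g$}

\begin{proposition}\label{prop:g}
There is $g\in\Gamma^\circ$ such that the spaces $E^\pm,F^\pm$ of $\rho(g)$ satisfy $E^+\ne V$, and
the Zariski open set
\[
U=\{\gamma\in\G:\ \rho(\gamma)E^a\cap F^b=0\ \text{ for all }a,b\in\{+,-\}\}
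\]
is dense in $\G$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the group generated by $u$, $B$ and the $\rho(\sigma_j)$. It is finitely generated,
so after a finite extension of $k$ we have $\Lambda\le\GL_d(k)$. The closure $\Sigma$ of $k\Lambda$ in
$M_d(k)$ is a semigroup. Given a sequence in $\Lambda$, divide each term by an entry of largest
absolute value. By local compactness a subsequence converges to a non-zero element of $\Sigma$, which
we call a \emph{limit} of the sequence.

Let $r$ be the least rank of a non-zero element of $\Sigma$. The powers of $u$ are unbounded and have
determinant $1$, so they have a singular limit. Hence $r<d$.

Take $A\in\Sigma$ of rank $r$. Since $B$ spans $\End(V)$, we may multiply $A$ by an element of $B$ and
assume that $\tr A\ne0$. Then all powers of $A$ are non-zero, so they all have rank $r$. Thus $A$ has
exactly $r$ non-zero eigenvalues, counted with multiplicity. Approximating $A$ by elements of
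$k\Lambda$, we find $h\in\Lambda$ with at most $r$ eigenvalues of largest absolute value. After
passing to a positive power, $h$ is a scalar multiple of $\rho(g)$ for some $g\in\Gamma^\circ$. So
$\dim E^+\le r<d$. By self-duality $\rho(g)$ and $\rho(g)^{-1}$ have the same characteristic
polynomial, so $\dim E^-\le r$ as well.

Let $P^\pm\in\Sigma$ be a limit of $(h^{\pm n})_{n\ge1}$. It preserves $E^\pm$, and by \eqref{eq:dom}
it vanishes on $F^\pm$. Its rank is at least $r$. Therefore $P^\pm$ has rank $r$, image $E^\pm$ and
kernel $F^\pm$.

Now fix $a$, $b$ and a component $\sigma_j\G^\circ$. The set $\rho(\sigma_j)B$ spans $\End(V)$, so it
contains an element $T$ with $P^bTP^a\ne0$. This product lies in $\Sigma$, so it has rank $r$. Hence
$P^b$ is injective on $TE^a$, that is, $TE^a\cap F^b=0$. Thus each of the four open conditions that
define $U$ holds somewhere on every component of $\G$. The components are irreducible, so $U$ is
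dense.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:suff}}
We apply Theorem~\ref{thm:criterion} with the element $g$ just found, which is non-trivial since
$E^+\neq V$, and with
\[
X=\PP(V),\qquad E=\PP(E^+)\cup\PP(E^-),\qquad S=\Gamma\cap U',\quad\text{where }U'=U\cap U^{-1}.
\]
The set $U'$ is open and dense in $\G$. It therefore meets $\G^\circ$, and by Lemma~\ref{lem:banal} it
meets every non-trivial normal subgroup of $\Gamma$. For $\gamma\in\Gamma$, the dense open set
$U'\cap\gamma^{-1}U'$ contains some $s\in\Gamma$. Then $\gamma=(\gamma s)s^{-1}$ with
$\gamma s,s\in S$. So $S$ generates $\Gamma$.

Let $\pi^\pm$ be the projection onto $E^\pm$ along $F^\pm$. For $\gep>0$ put
\begin{align*}
O(\gep)&=\{[v]:\ \dist(v,E^+\cup E^-)<\gep\|v\|\},\\
W(\gep)&=\{[v]:\ \|\pi^+v\|\ge\gep\|v\|\text{ and }\|\pi^-v\|\ge\gep\|v\|\}.
\end{align*}
Clearly $E\subset O(\gep)$. Since $E^+\ne V$, we have $E^+\subset F^-$ and $E^-\subset F^+$, so
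\begin{equation}\label{eq:disj}
W(\gep)\cap E=\emptyset .
\end{equation}
If $[v]\in W(\gep)$ and we write $v=e+f\in E^\pm\oplus F^\pm$, then $\|f\|/\|e\|$ is bounded
independently of $v$. So \eqref{eq:dom} gives, for all $\gep,\gep'>0$,
\begin{equation}\label{eq:contract}
g^nW(\gep)\subset O(\gep')\quad\text{for all but finitely many }n\in\Z .
\end{equation}

Let $s\in S$. Each $\pi^b\rho(s)$ is injective on each $E^a$, and so has a linear left inverse there.
Hence there is $c>0$ with $\|\pi^\pm\rho(s)e\|\ge c\|e\|$ for all $e\in E^+\cup E^-$. Let $C$ bound
the operator norms of $\rho(s)$ and $\pi^\pm\rho(s)$. For $[v]\in O(\gep)$ we get
\[
\|\pi^\pm\rho(s)v\|\ge\big(c(1-\gep)-C\gep\big)\|v\|,\qquad\|\rho(s)v\|\le C\|v\| .
\]
So $sO(\gep_s)\subset W(\gep_s)$ for some small $\gep_s>0$. With $O_s=O(\gep_s)$, conditions (1) and
(2) of Theorem~\ref{thm:criterion} follow from \eqref{eq:disj} and \eqref{eq:contract}. \qed

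\section{Further remarks}

The remarks in this section are not needed for Theorem~\ref{thm:main}.

\subsection{Other geometric settings}
In \cite{GG08}, convergence groups, mapping class groups and groups acting on trees are handled by a
separate topological criterion. Theorem~\ref{thm:criterion} also yields a criterion of that kind,
without the hypothesis of \cite[\S3]{GG08} that suitable contracting elements are proximal.

\begin{corollary}
Let a countable group $\Gamma$ act by homeomorphisms on a Hausdorff space $X$, so that all orbits of
non-trivial normal subgroups are infinite. Let $g\ne1$ preserve a finite set $E\ne\emptyset$. Suppose
that for every neighborhood $O$ of $E$ we have $g^n(X\setminus O)\subset O$ for all but finitely many
$n\in\Z$. Then $\Gamma$ is primitive.
\end{corollary}

\begin{proof}
Let $S=\{s:sE\cap E=\emptyset\}$. By Neumann's separation theorem \cite[\S3.3]{DM}, a group with only
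infinite orbits can move any finite set off any other. So $S$ meets every non-trivial normal
subgroup. Also, for $\gamma\in\Gamma$ there is $s$ with $sE\cap(E\cup\gamma^{-1}E)=\emptyset$. Then
$s,\gamma s\in S$, so $S$ generates. For $s\in S$ choose neighborhoods $O_s,O_s'$ of $E$ with
$sO_s\cap O_s'=\emptyset$. This gives (1), and the hypothesis for $O=O_s'\cap O_t$ gives (2).
\end{proof}

\subsection{The number of primitive actions}
The proof of Theorem~\ref{thm:criterion} gives $2^{\aleph_0}$ suitable maximal subgroups. List each
element of $S$ at infinitely many odd positions, and require \eqref{eq:gap} for
$|n|\ge m_i-m_{i-1}-1$. For a set $I$ of even indices, replace $x_i$ by $x_ig$ whenever $i\in I$.
Each $n_j$ changes by at most $1$, so Step 1 still applies, and Step 2 applies with odd $i,j$.
Different sets $I$ give different subgroups $H$, since no $H$ contains both $x_i$ and $x_ig$.

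Uncountably many such subgroups were found in case (a) in \cite{GG13}, where a similar use of two
nearby words appears. Continuum many maximal subgroups of infinite index were obtained for
$\SL_n(\Z)$, $n\ge3$, by binary choices in \cite{GM}, and for finitely generated linear groups that
are not virtually solvable by descriptive set theory in \cite{Akh}.

\subsection{Torsion groups}
The element of infinite order is needed only for Theorem~\ref{thm:suff}. In characteristic zero an
infinite torsion linear group is virtually abelian, by Schur's theorem \cite{Weh}, and hence banal.
So in characteristic zero Theorem~\ref{thm:main} holds for all countably infinite linear groups. Like
the original proof, ours says nothing about non-banal torsion groups in positive characteristic.

\appendix
\section{Banal groups}

\begin{proposition}\label{prop:banal}
Groups of affine or diagonal type are banal and primitive, and no group is of both types. Conversely,
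let $\Gamma$ be banal and quasiprimitive. Then it is of affine or diagonal type, and its faithful
quasiprimitive action is unique up to isomorphism of permutation groups. If $\Gamma$ is infinite, it
is not residually finite.
\end{proposition}

\begin{proof}
We use repeatedly that a permutation which centralizes a transitive group and fixes a point is the
identity.

Let $\Gamma=\Delta\ltimes M$ be as in Definition~\ref{def:types}. The affine action is faithful. The
subgroups containing $\Delta$ have the form $\Delta\ltimes L$ with $L\le M$ invariant, so the point
stabilizer $\Delta$ is maximal. The centralizer of $M$ is non-trivial, because each $m\in M$ acts on
$M$ like some element of $\Delta$. So $\Gamma$ is primitive and banal.

Suppose that $M$ is non-abelian and $A\ne1$ is an abelian normal subgroup. Then $A\cap M=1$, so $AM$
centralizes the transitive group $A$. Hence $AM$ acts freely, and so equals $A$, which is absurd.
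Thus the two types exclude each other.

Now let $\Gamma$ be banal and quasiprimitive, and fix commuting normal subgroups $M,N\ne1$. Take any
faithful quasiprimitive action, with point stabilizer $\Delta$. Both $M$ and $N$ are transitive. So
$M$ acts freely, $\Gamma=\Delta\ltimes M$, and conjugation embeds $\Delta$ in $\Aut(M)$. The orbit map
of $M$ identifies the given action with the affine action. Since $\Gamma=\Delta N$ and $N$ centralizes
$M$, the image of $\Delta$ in $\Aut(M)$ is the whole image of $\Gamma$. This image does not depend on
the action, which proves uniqueness. It also contains $\Inn(M)$.

A non-trivial $\Delta$-invariant subgroup of $M$ is therefore normal in $\Gamma$. So it is transitive,
and equals $M$. If $M$ is non-abelian, then $\Gamma$ is of diagonal type. If $M$ is abelian, then for
each prime $p$ the kernel and the image of multiplication by $p$ are trivial or equal to $M$. So $M$
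has prime exponent, or is torsion-free and divisible, and $\Gamma$ is of affine type.

If $\Gamma$ is infinite then so is $M$, since $\Gamma$ acts faithfully on it. An infinite minimal
normal subgroup lies in every normal subgroup of finite index, so $\Gamma$ is not residually finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:banal}, (a) holds if and only if $\Gamma$ is not banal, and then $\Gamma$ is
primitive by Theorem~\ref{thm:suff}. If $\Gamma$ is banal, Proposition~\ref{prop:banal} shows that
primitivity, quasiprimitivity and ``(b) or (c)'' are equivalent. The same proposition shows that (b)
and (c) exclude each other, imply banality, and give uniqueness. In these two cases $\Gamma$ is not
residually finite, so by Malcev's theorem it is not finitely generated.
\end{proof}

\begin{remark}\label{rem:unique}
The action in case (b) need not be unique as a $\Gamma$-set. Let $F$ be the algebraic closure of
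$\F_2(t)$, and let $M$ be the additive group of quadratic forms $ax^2+by^2$ over $F$. The group
$\SL_2(F)$ acts on $M$ faithfully by substitution, and transitively on $M\setminus\{0\}$. It also
preserves the coset $xy+M$. The countable non-torsion linear group $\SL_2(F)\ltimes M$ acts faithfully
and primitively on both $M$ and $xy+M$. Its subgroup $\SL_2(F)$ fixes a point of the first set. It
fixes no point of the second, because an invariant form is constant on $F^2\setminus\{0\}$ and hence
zero.
\end{remark}

\end{document}
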